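\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Maximal functions of subordinate semigroups]{On maximal functions of subordinate symmetric Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stein's maximal inequality for symmetric Markov semigroups fails on $L^1$, but subordination may restore it. We determine exactly which subordinators do so. If $\phi$ is the Laplace exponent, then the best weak type $(1,1)$ constant, taken over all symmetric Markov semigroups, is comparable to $\log(e/\eps)$, where $\eps=\inf_\lambda(1-\lambda\phi'(\lambda)/\phi(\lambda))$. No regularity of the L\'evy measure is assumed, and the laws of the subordinator may be singular. We also characterize the subordinators for which the subordinate semigroups always converge almost everywhere to integrable initial data.
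\end{abstract}

\maketitle

\section{Introduction}

The behavior of semigroup maximal functions at the endpoint $p=1$ is an old theme of harmonic analysis and ergodic theory. Let $T_s=e^{-sA}$ be a symmetric Markov semigroup on a $\sigma$-finite measure space $(\Omega,m)$. By Stein's theorem \cite{St}, the operator $f\mapsto\sup_s|T_sf|$ is bounded on $L^p$ for $p>1$, with a constant depending only on $p$. There is no such theorem on $L^1$. The basic counterexample, in discrete time, is due to Ornstein \cite{Or}; see also \cite{Ta}. Even for the heat semigroup on $\R^d$ the endpoint constant is delicate: bounds of order $\log d$ and $\log\log d$ were obtained only in \cite{SS} and \cite{WYZ}.

In contrast, the Poisson semigroup $e^{-t\sqrt A}$ always satisfies a weak type $(1,1)$ maximal inequality (see \cite{St}). Our aim is to find all subordinators with this property. For holomorphy in place of the maximal inequality, the corresponding question was answered by Carasso and Kato \cite{CK}. For the maximal inequality we know of no earlier characterization, nor of a determination of the order of the constant, even for fractional powers.

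Let $S=(S_t:t\ge0)$ be a nonzero subordinator with laws $p_t$ and Laplace exponent $\phi$, so that $\E e^{-\lambda S_t}=e^{-t\phi(\lambda)}$. The subordinate semigroup and its maximal function are
\[
 P_t=e^{-t\phi(A)}=\int_{[0,\infty)}T_s\,p_t(ds),\qquad M_\tau f=\sup_{0<t\le\tau}|P_tf|,\qquad \tau\in(0,\infty].
\]
Denote by $W(\phi,\tau)\in[1,\infty]$ the least constant such that
\[
 m(M_\tau f>a)\le W(\phi,\tau)\,\frac{\|f\|_1}{a}
\]
for all symmetric Markov semigroups, all $f\in L^1$ and all $a>0$.

{\bf Example 1:} Let $\phi(\lambda)=\lambda^\alpha$ with $\alpha\in(0,1)$. The density of $p_t$ has a decreasing integrable majorant, so $P_t$ is dominated by the ergodic averages of $T$. The theorem of Hopf, Dunford and Schwartz \cite{DS} then gives $W(\phi,\infty)<\infty$. As $\alpha\to1$, this argument cannot give a constant of smaller order than $(1-\alpha)^{-1/2}$.

{\bf Example 2:} Let $S$ have no drift and L\'evy measure $\sum_{n\ge1}\delta_{1/n!}$. Then $\phi$ varies slowly at infinity. The laws $p_t$ are singular with respect to Lebesgue measure and to each other.

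{\bf Example 3:} Let $S$ have no drift and L\'evy density $s^{-2}\log^{-2}(1/s)$ on $(0,\frac12)$. Then $\phi(\lambda)\sim\lambda/\log\lambda$ at infinity, and every $p_t$ has a smooth density.

The answer is expressed through the function $H(\lambda)=\phi(\lambda)-\lambda\phi'(\lambda)$, which Jain and Pruitt \cite{JP} used to estimate lower tails of subordinators. Put
\[
 \eps_\tau=\inf\Big\{\frac{H(\lambda)}{\phi(\lambda)}\colon \lambda>0,\ \phi(\lambda)\ge\frac1\tau\Big\}\in[0,1],
\]
with $\inf\emptyset=1$ and $1/\infty=0$.

\begin{Thm}\label{tm:main}
There are absolute constants $c,C>0$ such that for every nonzero subordinator and every $\tau\in(0,\infty]$,
\[
 c\log\frac e{\eps_\tau}\le W(\phi,\tau)\le C\log\frac e{\eps_\tau}\,.
\]
In particular, $W(\phi,\infty)<\infty$ if and only if $\sup_{\lambda>0}\lambda\phi'(\lambda)/\phi(\lambda)<1$.
\end{Thm}

\begin{Thm}\label{tm:ae}
Let $\iota=\limsup_{\lambda\to\infty}\lambda\phi'(\lambda)/\phi(\lambda)\in[0,1]$.
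\begin{itemize}
\item[(i)] If $\iota<1$, then $P_tf\to f$ almost everywhere as $t\to0$, for every symmetric Markov semigroup and every $f\in L^1$.
\item[(ii)] If $\iota=1$, then there are a conservative symmetric Markov semigroup on a probability space and a nonnegative $f\in L^1$ such that $\limsup_{t\to0}P_tf=\infty$ almost everywhere.
\end{itemize}
\end{Thm}

In Example 1 the true order of the constant is therefore $\log(e/(1-\alpha))$. Almost everywhere convergence on $L^1$ always holds in Example 2, although the laws are singular. It can fail in Example 3, although they are smooth. Both theorems concern the class of all symmetric Markov semigroups. They do not decide whether a smaller class, such as that of symmetric convolution semigroups, satisfies the weak type inequality without subordination.

The known methods rest on regularity of the measures $p_t$. Domination by ergodic averages needs a density. The Calder\'on--Zygmund approach to convolution powers in \cite{BC,Cu} needs smoothness of the kernels, and the criterion of \cite{CK} asks that $t\mapsto p_t$ be differentiable in total variation. In Example 2 all of these fail, since $\|p_t-p_{t'}\|=2$ whenever $t\ne t'$.

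The obstruction that does exist is of another kind: $S$ may behave like a deterministic clock at some scale.

\begin{Prop}\label{prop:count}
There is an absolute constant $c>0$ with the following property. Let $D\ge2$ be an integer and let $\lambda>0$ satisfy $H(\lambda)\le4^{-D-6}\phi(\lambda)$. Then there are a reversible Markov chain on a finite probability space $(\Omega,m)$ and a function $f\ge0$ with $\|f\|_1=1$ such that
\[
 m\big(M_{1/\phi(\lambda)}f\ge cD\big)\ge\tfrac14\,.
\]
\end{Prop}

The chain stores mass on a set of tiny measure and releases it at prescribed times. This delay device goes back to Ornstein \cite{Or} and is also used in \cite{Ta}.

The upper bound comes from two difference estimates. The first says that $t\mapsto p_t$ is H\"older continuous in the Kolmogorov distance:
\[
 \P(S_t<a\le S_{t+h})\le6\,\eps_\tau^{-1}(h/t)^{1/3}
\]
(Proposition \ref{prop:diff-sub}). The second says that for $0\le f\in L^1$ the curve $F_s=(1+T_sf)^{1/4}$ satisfies
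\[
 \|F_{s'}-F_s\|_2^2\le2\big(\omega(s')-\omega(s)\big),\qquad s\le s',
\]
where $\omega$ is nondecreasing with total increase at most $\frac32\|f\|_1$ (Proposition \ref{prop:diff-semi}). Now $(1+P_tf)^{1/4}$ is the norm of $s\mapsto F_s$ in $L^4(p_t)$. We estimate this norm by a chaining argument of Rademacher--Menshov type, along partitions adapted to $\omega$.

Section \ref{sec:prelim} collects the facts that we quote. Estimates for subordinators are proved in Section \ref{sec:sub}, and Proposition \ref{prop:count} in Section \ref{sec:chain}. Section \ref{sec:diff} contains the difference estimate for the semigroup. The two theorems are proved in Section \ref{sec:main} and applied in Section \ref{sec:examples}. A lemma on sparse sets of times is left to the appendix.

{\bf Notation.} The letters $c,C$ denote positive absolute constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. Functions are real valued, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(m)$. We write $B_j=[2^j,2^{j+1})$ for $j\in\Z$. To avoid choosing versions, suprema and almost everywhere limits in $t$ are taken along the rationals.

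\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetric Markov semigroups}

By a symmetric Markov semigroup we mean a strongly continuous semigroup $(T_s)_{s\ge0}$ of self-adjoint operators on $L^2(m)$ such that $0\le f\le1$ implies $0\le T_sf\le1$. Killing is allowed. Such a semigroup extends to a semigroup of positive contractions on every $L^p$, and it is strongly continuous on $L^1$ (see \cite[Section 1.4]{Da}). On $L^2$ we have $T_s=e^{-sA}$ with $A\ge0$ self-adjoint.

We use Stein's maximal theorem \cite[Chapter III]{St} only for $p=2$. It states that there is an absolute constant $C_0\ge1$ such that for all $g\in L^2$,
\begin{equation}\label{eq:stein}
 \big\|\sup_{s\ge0}|T_sg|\big\|_2\le C_0\|g\|_2\,,\qquad T_sg\to g\ \text{ a.e. as } s\to0.
\end{equation}
By duality, if $E_1,\dots,E_n$ are disjoint sets of finite measure and $r_1,\dots,r_n\ge0$, then
\begin{equation}\label{eq:dual}
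 \Big\|\sum_iT_{r_i}\mathbf 1_{E_i}\Big\|_2\le C_0\Big(\sum_im(E_i)\Big)^{1/2}.
\end{equation}

\subsection{Bernstein functions and subordination}

We refer to \cite{SSV} for this subsection. The Laplace exponent has the form
\[
 \phi(\lambda)=\gamma\lambda+\int_{(0,\infty)}(1-e^{-\lambda s})\,\mu(ds),
\]
where $\gamma\ge0$ and $\int(1\wedge s)\,\mu(ds)<\infty$. It is continuous, increasing and concave with $\phi(0+)=0$. Hence $\phi(b\lambda)\le b\phi(\lambda)$ for $b\ge1$. Moreover,
\begin{equation}\label{eq:H}
 H(\lambda)=\int_{(0,\infty)}(1-e^{-\lambda s}-\lambda se^{-\lambda s})\,\mu(ds)\in[0,\phi(\lambda)].
\end{equation}
The operators $P_t$, defined by Bochner integrals, again form a symmetric Markov semigroup.

Markov's inequality, applied to $1-e^{-S_t/s}$ and to $e^{-S_t/s}$, gives
\begin{equation}\label{eq:tails}
 \P(S_t\ge s)\le2t\phi(1/s),\qquad \P(S_t\le2s)\le e^{2-t\phi(1/s)},\qquad s,t>0.
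\end{equation}

\section{Subordinators}\label{sec:sub}

In the first two propositions we fix $\tau$ and assume that $\eps:=\eps_\tau>0$. The anti-concentration step in the next proof is a simple case of the Kolmogorov--Rogozin argument \cite{Ro}.

\begin{Prop}\label{prop:diff-sub}
For $0<h\le t\le\tau$ and $a\ge0$,
\[
 \P(S_t<a\le S_{t+h})\le6\,\eps^{-1}(h/t)^{1/3}.
\]
\end{Prop}

\begin{proof}
Put $\Lambda=h^{-2/3}t^{-1/3}$, so that $\Lambda\ge1/\tau$. Suppose first that $\phi<\Lambda$ everywhere. Letting $s\to0$ in \eqref{eq:tails} gives $\P(S_h>0)\le2h\Lambda=2(h/t)^{1/3}$, which suffices.

Otherwise choose $\lambda$ with $\phi(\lambda)=\Lambda$, and put $\delta=\eps/(2\lambda)$. For $0\le x\le\eps/2$ we have
\[
 1-e^{-x}-xe^{-x}\le\frac{x^2}2\le\frac\eps2(1-e^{-x}).
\]
By \eqref{eq:H} it follows that $\eps\Lambda\le H(\lambda)\le\frac\eps2\Lambda+\mu(\delta,\infty)$. Thus
\[
 \rho:=t\mu(\delta,\infty)\ge\frac\eps2\,(t/h)^{2/3}.
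\]

Separating the jumps larger than $\delta$, write $S_t=S'+\xi_1+\dots+\xi_N$ in law. Here $N$ is Poisson with mean $\rho$, all $\xi_i>\delta$, and $N$ is independent of $(S',\xi_1,\xi_2,\dots)$. Given the latter variables, at most one value of $N$ puts the sum in $[a-\delta,a)$. Therefore
\[
 \P(a-\delta\le S_t<a)\le\max_n\P(N=n)\le\frac1{2\pi}\int_{-\pi}^\pi e^{-\rho(1-\cos x)}\,dx\le\rho^{-1/2}.
\]
By \eqref{eq:tails},
\[
 \P(S_{t+h}-S_t>\delta)\le2h\phi(2\lambda/\eps)\le4\eps^{-1}h\Lambda=4\eps^{-1}(h/t)^{1/3}.
\]
The event in the statement is contained in the union of these two events, and $\rho^{-1/2}\le2\eps^{-1}(h/t)^{1/3}$.
\end{proof}

For an interval $I$ put $p^*(I)=\sup_{0<t\le\tau}p_t(I)$. The following estimate is all that the upper bound will need from the subordinator.

\begin{Prop}\label{prop:pack}
Let $s>0$ and $N\ge1$. If $\mathcal I$ is a family of at most $N$ disjoint intervals of the form $[a,b)\subset[s,2s)$, then
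\[
 \sum_{I\in\mathcal I}p^*(I)^{1/2}\le4\,\eps^{-1/2}N^{9/10}.
\]
\end{Prop}

\begin{proof}
Put $\eta=N^{-1/5}$ and $t_*=1/\phi(1/s)$, and let $I=[a,b)\in\mathcal I$. By \eqref{eq:tails}, we have $p_t(I)\le2\eta$ for $t\le\eta t_*$, and $p_t(I)\le e^{2-1/\eta}\le3\eta$ for $t\ge t_*/\eta$.

For the remaining times consider the points $t_l=\eta t_*(1+\eta^3)^l$, $l\ge0$, that do not exceed $t_*/\eta$. Their number is at most $1+4\eta^{-3}\log(1/\eta)\le5\eta^{-4}$. Every $t\le\tau$ in $[\eta t_*,t_*/\eta]$ satisfies $t_l\le t\le(1+\eta^3)t_l$ for one of them. If $S_t\in I$, then either $S_{t_l}\in I$ or $S_{t_l}<a\le S_t$. Proposition \ref{prop:diff-sub} gives $p_t(I)\le p_{t_l}(I)+6\eta/\eps$.

In all cases, then, $p^*(I)\le6\eta/\eps+\sum_lp_{t_l}(I)$. Since the intervals are disjoint,
\[
 \sum_{I\in\mathcal I}p^*(I)\le6N\eta/\eps+5\eta^{-4}\le11\,\eps^{-1}N^{4/5}.
\]
The Cauchy--Schwarz inequality finishes the proof.
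\end{proof}

In the opposite situation, a single small value of $H/\phi$ makes $S$ almost deterministic at the corresponding scale.

\begin{Prop}\label{prop:conc}
Suppose that $H(\lambda)\le\kappa\phi(\lambda)$. Let $\sigma,\delta\in(0,1]$ and $t=\sigma/\phi(\lambda)$. Then
\[
 \P(|\lambda S_t-\sigma|>\delta)\le60\,\kappa\,\delta^{-2}.
\]
\end{Prop}

\begin{proof}
The inequality $x\le\sinh x$ is equivalent to $(1-e^{-x})^2\le2(1-e^{-x}-xe^{-x})$. Hence
\[
 0\le2\phi(\lambda)-\phi(2\lambda)=\int(1-e^{-\lambda s})^2\,\mu(ds)\le2H(\lambda).
\]
The variable $e^{-\lambda S_t}$ has mean $e^{-\sigma}$ and variance
\[
 e^{-t\phi(2\lambda)}-e^{-2t\phi(\lambda)}\le2tH(\lambda)\le2\kappa.
\]
If $|\lambda S_t-\sigma|>\delta$, this variable differs from its mean by at least $e^{-1}(1-e^{-\delta})\ge\delta/(2e)$. Now apply Chebyshev's inequality and use $8e^2<60$.
\end{proof}

\section{Markov chains with delay}\label{sec:chain}

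The chain constructed here receives mass along a graph in space-time, and each of $D$ scales contributes equally to the density on that graph. Logarithmic divergence of this type is familiar from parabolic potential theory (see \cite{KW}).

\begin{Lem}\label{lem:chain}
Let $D\ge2$ and $\delta=2^{-D}$. There are a reversible Markov chain on a finite probability space $(\Omega,m)$, a function $f\ge0$ with $\|f\|_1=1$, a set $E$ with $m(E)\ge\frac14$, and a function $\sigma\colon E\to(1,3)$ such that
\[
 T_sf(z)\ge cD\quad\text{whenever } z\in E\text{ and }|s-\sigma(z)|\le\delta.
\]
\end{Lem}

\begin{proof}
Let $Y=\{0,1\}^D$ and $\theta(y)=\sum_ky_k2^{-k}$. Consider the symmetric chain on $Y$ with independent Poisson clocks $k=1,\dots,D$. Clock $k$ has rate $2^k$, and when it rings, the coordinates $k,\dots,D$ are replaced by independent fair bits. Let $q_r$ be the transition function. Suppose that $x$ and $y$ agree in the first $k-1$ coordinates. Considering the event that clock $k$ rings and the clocks $1,\dots,k-1$ do not, we get
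\begin{equation}\label{eq:q}
 q_r(y,x)\ge e^{-2^kr}(1-e^{-2^kr})\,2^{k-1-D}.
\end{equation}

Put $n=4\delta^{-2}$ and $\Omega=Y\times\{0,\dots,2n\}$, and call the second coordinate the height. We define a chain $X$ on $\Omega$ by three rules.
\begin{itemize}
\item A positive height decreases by one at rate $n$.
\item At the rings of an independent clock of rate one, the height increases by one, unless it equals $2n$.
\item The first coordinate moves according to $q$ while the height is zero, and is frozen otherwise.
\end{itemize}
This chain is reversible with respect to the probability $m(y,h)=Z^{-1}2^{-D}n^{-h}$, where $1\le Z\le2$.

Let $X_0=(y,n(1+\theta(y)))$ with $y$ uniform on $Y$; the height is an integer. Let $f$ be the density of $X_0$ with respect to $m$. By reversibility, $T_sf(z)=\P(X_s=z)/m(z)$.

In the absence of upward moves, the time $\zeta_y$ needed to reach height zero has a gamma law with mean $1+\theta(y)$ and variance at most $2/n$. Thus $|\zeta_y-1-\theta(y)|\le\delta$ with probability at least $\frac12$. Restricting to the event that the upward clock does not ring before time $s\le3$, we obtain
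\begin{equation}\label{eq:chain}
 T_sf(x,0)\ge e^{-3}\sum_{y\in Y}\E\big[q_{s-\zeta_y}(y,x);\,\zeta_y\le s\big].
\end{equation}

Put $\sigma(x,0)=1+\theta(x)+2\delta$ and let $|s-\sigma(x,0)|\le\delta$. For $k\le D-1$ with $x_k=1$, let $Y_k$ consist of those $y$ that agree with $x$ in the first $k-1$ coordinates and have $y_k=y_{k+1}=0$. These sets are disjoint and $|Y_k|=2^{D-k-1}$. For $y\in Y_k$ we have $2^{-k-1}\le\theta(x)-\theta(y)\le2^{1-k}$. So with probability at least $\frac12$,
\[
 \tfrac12\le2^k(s-\zeta_y)\le2+4\cdot2^k\delta\le4.
\]
By \eqref{eq:q}, each set $Y_k$ contributes at least a positive absolute constant to \eqref{eq:chain}.

Finally, let $E$ consist of the points $(x,0)$ such that $x_k=1$ for at least half of the indices $k\le D-1$. Then $m(E)\ge1/(2Z)\ge\frac14$, and the required bound holds on $E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
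Take the chain of Lemma \ref{lem:chain} and change its speed, replacing $T_s$ by $T_{3\lambda s}$. For $z\in E$ put $t=\sigma(z)/(3\phi(\lambda))<1/\phi(\lambda)$. By Proposition \ref{prop:conc},
\[
 \P(|3\lambda S_t-\sigma(z)|>\delta)\le540\cdot4^{-D-6}\,\delta^{-2}<\tfrac12\,.
\]
Hence $P_tf(z)=\E\,T_{3\lambda S_t}f(z)\ge cD/2$. The state space is finite, so $t\mapsto P_tf(z)$ is continuous and $M_{1/\phi(\lambda)}f(z)\ge cD/2$.
\end{proof}

\section{Difference estimates}\label{sec:diff}

Let $T$ be an arbitrary symmetric Markov semigroup and let $0\le f\in L^1$. Put
\[
 u_s=T_sf,\qquad F_s=(1+u_s)^{1/4},\qquad \omega(s)=2\int(F_s^2-1)\,dm-\frac32\int u_s\,dm.
\]
Note that $F_s\ge1$ and
\begin{equation}\label{eq:elem}
 (F_s-1)^2\le F_s^2-1\le u_s/2.
\end{equation}
In particular $F_s-1\in L^1\cap L^2$, and $-\frac32\|f\|_1\le\omega\le0$. The function $\omega$ is continuous, because $s\mapsto u_s$ is continuous in $L^1$.

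\begin{Prop}\label{prop:diff-semi}
The function $\omega$ is nondecreasing, and for $0\le s\le s'$,
\[
 \|F_{s'}-F_s\|_2^2\le2\big(\omega(s')-\omega(s)\big).
\]
\end{Prop}

\begin{proof}
Fix $s,r\ge0$ and write $K=T_r$, $v=F_s-1$ and $w=F_{s+r}-1$. For $x,y\ge0$ we have
\[
 Q_y(x):=x^4-3y^2x^2+2y^3x=x(x-y)^2(x+2y)\ge0.
\]
For constant $y$, the integrable function $Q_y(F_s)-Q_y(1)$ is therefore bounded below by $-Q_y(1)\le0$. Its image under $K$ satisfies the same lower bound. With $G=1+K(F_s^2-1)$, this reads
\[
 F_{s+r}^4-3y^2G+2y^3(1+Kv)\ge0.
\]
Outside one null set, this holds for all rational $y\ge0$ and hence for all $y\ge0$. Choose $y=F_{s+r}$ and divide by $y^2$ to get
\[
 G+F_{s+r}^2-2F_{s+r}(1+Kv)\le2(F_{s+r}^2-G).
\]
Since $G=1+2Kv+K(v^2)$, the left-hand side equals $K(v^2)+w^2-2w\,Kv$.

We now integrate. The linear functional $\ell(h)=\int(h-Kh)\,dm$ is nonnegative on nonnegative $h\in L^1$. We obtain
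\[
 \|v\|_2^2+\|w\|_2^2-2\langle Kv,w\rangle\le2\int(F_{s+r}^2-F_s^2)\,dm+2\ell(F_s^2-1)+\ell(v^2).
\]
By \eqref{eq:elem}, the last two terms add up to at most $\frac32\ell(u_s)$. So the right-hand side is at most $\omega(s+r)-\omega(s)$.

Because $K$ is a self-adjoint contraction, the left-hand side dominates both $\|w-Kv\|_2^2$ and $\|v-Kw\|_2^2$. Thus
\begin{equation}\label{eq:two}
 \max\big\{\|w-Kv\|_2^2,\ \|v-Kw\|_2^2\big\}\le\omega(s+r)-\omega(s),
\end{equation}
and in particular $\omega$ is nondecreasing.

Finally take $r=(s'-s)/2$ and $g=T_r(F_{s+r}-1)$. Applying \eqref{eq:two} on $[s,s+r]$ and on $[s+r,s']$ gives
\[
 \|F_s-1-g\|_2^2\le\omega(s+r)-\omega(s),\qquad \|F_{s'}-1-g\|_2^2\le\omega(s')-\omega(s+r).
\]
The claim follows from the triangle inequality.
\end{proof}

\section{Maximal inequality and pointwise convergence}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{tm:main}]
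Write $\eps=\eps_\tau$. We start with the lower bound. The semigroup $T_s=I$ shows that $W(\phi,\tau)\ge1$, which is enough when $\eps\ge4^{-8}$. Otherwise, let $D\ge2$ be any integer with $\eps<4^{-D-6}$. There is $\lambda$ with $1/\phi(\lambda)\le\tau$ and $H(\lambda)\le4^{-D-6}\phi(\lambda)$, so Proposition \ref{prop:count} gives $W(\phi,\tau)\ge cD$. We take $D$ as large as possible, or let $D\to\infty$ if $\eps=0$.

For the upper bound assume that $\eps>0$. By positivity and homogeneity, it suffices to prove that for $0\le f\in L^1$,
\begin{equation}\label{eq:goal}
 m(M_\tau f>22)\le C\log(e/\eps)\,\|f\|_1.
\end{equation}

Let $F$ and $\omega$ be as in Section \ref{sec:diff}, and put $\omega_j=\omega(2^{j+1})-\omega(2^j)$. Then $\sum_j\omega_j\le\frac32\|f\|_1$. Since $\omega$ is continuous, we can cut $B_j$ into two half-open intervals, possibly empty, on which $\omega$ has equal increments. We then cut each of these in the same way, and so on. After $k$ rounds, discarding empty intervals, we have a partition $\mathcal P_{j,k}$ of $B_j$ into at most $2^k$ intervals. On each of them $\omega$ increases by $2^{-k}\omega_j$.

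For $s>0$ let $\pi_k(s)$ be the left endpoint of the interval of $\bigcup_j\mathcal P_{j,k}$ that contains $s$, and let $\pi_k(0)=0$. Put
\[
 P_t^{(k)}f=\int T_{\pi_k(s)}f\,p_t(ds),\qquad\text{so that}\qquad 1+P_t^{(k)}f=\int F_{\pi_k(s)}^4\,p_t(ds).
\]
These integrals are countable sums. For fixed $s$, the sequence $\pi_k(s)$ increases to a point $s_*\le s$ with $\omega(s_*)=\omega(s)$. Proposition \ref{prop:diff-semi} shows that $T_{s_*}f=T_sf$. By strong continuity and dominated convergence,
\begin{equation}\label{eq:conv}
 P_t^{(k)}f\to P_tf\quad\text{in }L^1\text{ as }k\to\infty.
\end{equation}

Let $k\ge1$ and $I\in\mathcal P_{j,k}$. The difference $F_{\pi_k(s)}-F_{\pi_{k-1}(s)}$ is the same for all $s\in I$; we denote it by $\Delta_I$. Proposition \ref{prop:diff-semi} gives $\|\Delta_I\|_2^2\le2^{1-k}\omega_j$. Define
\[
 R_k=\Big(\sum_j\sum_{I\in\mathcal P_{j,k}}p^*(I)^{1/2}\Delta_I^2\Big)^{1/2}.
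\]
We use Minkowski's inequality in $L^4(p_t)$, and then the fact that the $\ell^4$ norm is at most the $\ell^2$ norm. For every $t\le\tau$ this gives
\begin{align}
 (1+P_t^{(k)}f)^{1/4}&\le(1+P_t^{(k-1)}f)^{1/4}+\Big(\sum_j\sum_{I\in\mathcal P_{j,k}}p_t(I)\Delta_I^4\Big)^{1/4}\nonumber\\
 &\le(1+P_t^{(k-1)}f)^{1/4}+R_k.\label{eq:step}
\end{align}
By Proposition \ref{prop:pack},
\[
 \|R_k\|_2^2\le\sum_j2^{1-k}\omega_j\cdot4\,\eps^{-1/2}2^{9k/10}\le12\,\eps^{-1/2}2^{-k/10}\|f\|_1.
\]
Choose $D=\lceil5\log_2(1/\eps)\rceil$ and put $R=\sum_{k>D}R_k$. Since $\eps^{-1/2}2^{-D/10}\le1$, summing a geometric series gives $\|R\|_2^2\le C\|f\|_1$.

The set $\mathcal G=\{\pi_D(s):s>0\}$ has at most $2^D$ points in each $B_j$. For every $t$ we have
\[
 P_t^{(D)}f\le U:=\max\Big\{f,\ \sup_{s\in\mathcal G}T_sf\Big\}.
\]
Iterating \eqref{eq:step} and passing to the limit along a subsequence in \eqref{eq:conv}, we find that
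\[
 (1+M_\tau f)^{1/4}\le(1+U)^{1/4}+R\quad\text{a.e.}
\]
Since $(2^{1/4}+1)^4<23$, Lemma \ref{lem:grid} and Chebyshev's inequality yield
\[
 m(M_\tau f>22)\le m(U>1)+m(R>1)\le C(D+1)\|f\|_1.
\]
This is \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:ae}]
(i) If $\iota<1$, then $\eps_\tau>0$ for small $\tau$. Indeed, the set $\{\phi\ge1/\tau\}$ is then either empty or contained in a half-line on which $H/\phi\ge(1-\iota)/2$. For $g\in L^1\cap L^2$, statement \eqref{eq:stein} applied to the semigroup $P$ gives $P_tg\to g$ almost everywhere. Consequently
\[
 \limsup_{t\to0}|P_tf-f|\le M_\tau(f-g)+|f-g|.
\]
Now let $g\to f$ in $L^1$ and use Theorem \ref{tm:main}.

(ii) By concavity, $\lambda\phi'(\lambda)\le2(\phi(\lambda)-\phi(\lambda/2))$. So $\iota=1$ forces $\phi$ to be unbounded. For $n\ge2$ choose $\lambda_n$ with $\phi(\lambda_n)\ge n$ and $H(\lambda_n)\le4^{-n^3-6}\phi(\lambda_n)$. Let $(\Omega_n,m_n)$ and $f_n$ be given by Proposition \ref{prop:count} with $D=n^3$.

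Run these chains independently on the product probability space. This defines a conservative symmetric Markov semigroup. On functions of the $n$-th coordinate, its subordinate semigroup acts as that of the $n$-th chain. The function $f(z)=\sum_nn^{-2}f_n(z_n)$ is integrable. The events $\{M_{1/n}f_n\ge cn^3\}$ are independent and have probability at least $\frac14$, and $M_{1/n}f\ge cn$ on the $n$-th of them. By the Borel--Cantelli lemma, almost every point lies in infinitely many of these events.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Fractional powers and compositions}

For $\phi(\lambda)=\lambda^\alpha$ we have $\eps_\tau=1-\alpha$. Hence
\[
 W(\lambda^\alpha,\tau)\asymp\log\frac e{1-\alpha}\,,\qquad 0<\alpha<1.
\]
For comparison, let $\alpha$ be close to $1$. By Proposition \ref{prop:conc}, half of the mass of $p_1$ lies within distance $11\sqrt{1-\alpha}$ of the point $1$. So every decreasing majorant of its density has integral at least $c(1-\alpha)^{-1/2}$, as claimed in Example 1.

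The ratio $\lambda\phi'(\lambda)/\phi(\lambda)$ is at most one and is multiplicative under composition. Therefore, for every Laplace exponent $\psi$, the semigroups $e^{-t\psi(A^\alpha)}$ satisfy the weak type inequality with constant $C\log(e/(1-\alpha))$, independently of $\psi$ and $A$.

\subsection{Slowly varying exponents}

For the gamma subordinator, $\phi(\lambda)=\log(1+\lambda)$. With $y=\phi(\lambda)$ we have
\[
 \frac{H(\lambda)}{\phi(\lambda)}=1-\frac{1-e^{-y}}y\asymp1\wedge y.
\]
It follows that $W(\phi,\tau)\asymp\log(e+\tau)$. For the geometric stable exponent $\log(1+\lambda^\alpha)$ with $\alpha<1$, the previous subsection gives a bound that is uniform in $\tau$.

In Example 2 the function $\lambda\phi'(\lambda)=\sum_n(\lambda/n!)e^{-\lambda/n!}$ is bounded and $\phi$ is unbounded. Thus $\iota=0$, and Theorem \ref{tm:ae}(i) applies. To see that the laws are singular, write $S_t=\sum_nN_n/n!$ with independent Poisson variables $N_n$ of mean $t$. Almost surely $N_n\le n-2$ for all large $n$. So the digits of $S_t$ in the factorial number system are eventually the $N_n$, and their averages tend to $t$. For Lebesgue almost every number these averages are unbounded.

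\subsection{Exponents of index one}

Suppose that $\phi$ varies regularly at infinity with index $\alpha\in[0,1]$. The monotone density theorem \cite[Theorem 1.7.2]{BGT} gives $\iota=\alpha$. So convergence to integrable initial data holds for all symmetric Markov semigroups exactly when $\alpha<1$. In particular it can fail in Example 3, and for every subordinator with positive drift.

\appendix
\section{Sparse sets of times}

The following lemma controls the coarse part of the chaining. Its proof is the energy method of potential theory.

\begin{Lem}\label{lem:grid}
Let $D\ge0$ be an integer, and let $\mathcal G\subset(0,\infty)$ have at most $2^D$ points in each $B_j$. Then for every symmetric Markov semigroup and every $0\le f\in L^1$,
\[
 m\Big(\sup_{s\in\mathcal G}T_sf>1\Big)\le C(D+1)\|f\|_1.
\]
\end{Lem}

\begin{proof}
We may assume that $\mathcal G=\{s_1<\dots<s_n\}$ is finite. Put $V_i=\min\{T_{s_i}f,1\}$ and $z_i=T_{s_i}f-V_i$. Let $g_1=V_1$, and for $i\ge2$ let
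\[
 g_i=V_i-T_{s_i-s_{i-1}}V_{i-1}=T_{s_i-s_{i-1}}z_{i-1}-z_i.
\]
The first expression shows that $0\le g_i\le1$ and $V_i=\sum_{l\le i}T_{s_i-s_l}g_l$. The second gives $\|g_i\|_1\le\|z_{i-1}\|_1-\|z_i\|_1$, and so $\sum_i\|g_i\|_1\le\|f\|_1$.

On $n$-tuples of $L^2$ functions consider the symmetric form
\[
 \mathcal B(g,h)=\sum_{i,l}\langle g_i,T_{|s_i-s_l|}h_l\rangle.
\]
It is positive semidefinite, because $T_{|s|}=\frac1\pi\int_\R e^{\sqrt{-1}\,\xi sA}(1+\xi^2)^{-1}d\xi$. Moreover,
\[
 \mathcal B(g,g)\le2\sum_i\langle g_i,V_i\rangle\le2\|f\|_1.
\]

The set $E=\{\max_iT_{s_i}f>1\}$ has finite measure. Split it into disjoint sets $E_i\subset\{T_{s_i}f>1\}$ and put $\chi_i=\mathbf 1_{E_i}$. Then
\[
 m(E)=\sum_i\langle\chi_i,V_i\rangle\le\mathcal B(g,\chi)\le\big(2\|f\|_1\,\mathcal B(\chi,\chi)\big)^{1/2}.
\]
It therefore suffices to show that $\mathcal B(\chi,\chi)\le C(D+1)m(E)$. The diagonal terms add up to $m(E)$, and by symmetry we need only consider pairs $l<i$.

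We first treat pairs whose times lie in the same $B_j$. Let $J,J'$ be disjoint sets of indices such that $s_l\le a\le s_i$ for all $l\in J$, $i\in J'$ and some $a$. By \eqref{eq:dual},
\[
 \sum_{l\in J,\,i\in J'}\langle\chi_i,T_{s_i-s_l}\chi_l\rangle=\Big\langle\sum_{i\in J'}T_{s_i-a}\chi_i,\sum_{l\in J}T_{a-s_l}\chi_l\Big\rangle\le C_0^2\sum_{i\in J\cup J'}m(E_i).
\]
Halve the set of indices belonging to each $B_j$ repeatedly. Every pair is separated in exactly one of at most $D$ rounds. Hence these pairs contribute at most $C_0^2Dm(E)$.

For the remaining pairs put
\[
 \alpha_j=\sum_{s_i\in B_j}T_{s_i-2^j}\chi_i,\qquad \beta_k=\sum_{s_l\in B_k}T_{2^{k+1}-s_l}\chi_l.
\]
By \eqref{eq:dual}, both $\sum_j\|\alpha_j\|_2^2$ and $\sum_k\|\beta_k\|_2^2$ are at most $C_0^2m(E)$. The sum to be estimated is
\[
 \sum_{k<j}\langle\alpha_j,T_{2^j-2^{k+1}}\beta_k\rangle.
\]
For $y,\theta\in[0,1]$ we have $0\le y^\theta-y\le1-\theta$. The spectral theorem therefore gives
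\[
 \|T_{2^j-2^{k+1}}-T_{2^j}\|_{L^2\to L^2}\le2^{k+1-j}.
\]
So replacing $T_{2^j-2^{k+1}}$ by $T_{2^j}$ changes the sum by at most
\[
 \sum_{k<j}2^{k+1-j}\|\alpha_j\|_2\|\beta_k\|_2\le2C_0^2m(E).
\]
Finally, all the functions involved are nonnegative, and $\sum_jT_{2^j}\alpha_j=\sum_iT_{s_i}\chi_i$. One more use of \eqref{eq:dual} gives
\[
 \sum_{k<j}\langle T_{2^j}\alpha_j,\beta_k\rangle\le\Big\langle\sum_iT_{s_i}\chi_i,\sum_k\beta_k\Big\rangle\le C_0^2m(E).\qedhere
\]
\end{proof}

\end{document}
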